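# Teichmüller's problem in space via a symmetry of order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit stability theorem of Klén, Todorčević and Vuorinen for quasiconformal maps of $\mathbb R^n$ fixing two points. It uses only elementary properties of the modulus of a curve family, with no symmetrization, special functions or compactness. The theorem as printed fails for very distant points. We prove it, with its original constants, in a range that is essentially the largest possible, and we obtain the sharp order $K-1$ with a constant independent of the dimension.

## 1. Introduction

Throughout, $n\ge2$, $K>1$ and $\beta=1/\alpha=K^{1/(n-1)}$. Let $\mathcal F$ be the class of $K$-quasiconformal maps of $\mathbb R^n$, in the sense of [Vä], that fix $0$ and $e_1$. For $f\in\mathcal F$ and $x\in\mathbb R^n$ put
$$z=x_1+i\operatorname{dist}(x,\mathbb Re_1),\qquad w=f(x)_1+i\operatorname{dist}(f(x),\mathbb Re_1),\qquad R=\max\{|x|,|x-e_1|\}.$$
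Then $|w-z|$ is the minimum of $|h(f(x))-x|$ over rotations $h$ about the $e_1$-axis. For $n=2$, reflection in the axis must be allowed as such a rotation, because it belongs to $\mathcal F$.

### The theorem and its range

The main result of [KTV], Theorem 1.2, asserts that if
$$0<\delta<\Delta(x):=\tfrac13\min\bigl\{|x|+|x-e_1|-1,\ 1-\bigl||x|-|x-e_1|\bigr|\bigr\},\qquad K<1+\Bigl(\frac{\log(1+\delta/2)}{62}\Bigr)^2, \tag{A}$$
then every $f\in\mathcal F$ satisfies
$$|w-z|\le 2\pi R\sqrt\delta. \tag{B}$$

The proof there (Theorem 3.6) treats only $|x|<2$, and **some restriction on $x$ is necessary**. The radial stretch $f(x)=|x|^{\beta-1}x$ belongs to $\mathcal F$ [Vä, §16]. If $|x|=|x-e_1|=R>1$, then $\Delta(x)=1/3$, while
$$|w-z|\ge R^\beta-R\ge(\beta-1)R\log R.$$
So (B) fails once $(\beta-1)\log R>2\pi\sqrt\delta$.

### Previous work

The central quantity is the least constant $H=H(K)$ such that, in every dimension, every $K$-quasiconformal map of $\mathbb R^n$ satisfies
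$$|f(a)-f(c)|\le H\,|f(b)-f(c)|\quad\text{whenever } |a-c|=|b-c|.$$
Vuorinen [Vu2] gave the first explicit bound tending to $1$ as $K\to1$. It was refined to $H\le\exp(4K(K+1)\sqrt{K-1})$ in [AVV2, Theorem 14.8]. The best dimension-free order known to me is $H-1=O\bigl((K-1)\log\frac1{K-1}\bigr)$; see [S], [P] and [BGRT].

These bounds rest on the extremal property of the Grötzsch and Teichmüller rings, proved by symmetrization, and on estimates for the associated special functions. The proof in [KTV], the only proof of (B) that I know, quotes the bound for $H$ and the sharp Schwarz lemma. It then analyses the intersection of two annuli.

For fixed $n\ge3$, Reshetnyak [R] proved stability of order $C(n)(K-1)$, even for locally defined quasiregular maps. Zhang [Z] has recently streamlined that proof. Their method uses compactness and a Korn inequality, and its constants depend on $n$.

### Results

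**Theorem 1.** *Let $K\le1+10^{-5}$, $f\in\mathcal F$ and $R\sqrt{K-1}\le2$. Then*
$$|w-z|\le2\pi R\,\bigl(R\sqrt{K-1}\bigr)^{1/2}.$$

Hypothesis (A) gives $\delta<1/3$ and $\sqrt{K-1}<\delta/124$. Hence (A) implies (B) whenever $R\sqrt{K-1}\le\delta$, and in particular whenever $R\le124$. This contains the whole range treated in [KTV].

Sections 2–4 contain the entire proof. There are three simplifications.

1. The bound for $H$ is proved in a few lines from the Schwarz lemma and the fact that $\zeta\mapsto1-1/\zeta$ has order three. This is the main new idea.
2. A crude Schwarz lemma suffices. We prove it without identifying any extremal ring.
3. One algebraic identity replaces the geometry of annuli.

A variant of the first idea gives the sharp order and the remaining range.

**Theorem 2.** *There is an absolute constant $C$ such that, for $K\le2$, $f\in\mathcal F$ and $x\ne0$,*
$$H\le1+C(K-1),\qquad |\log w-\log z|\le C(K-1)\bigl(1+\bigl|\log|x|\bigr|\bigr),$$
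*where arguments are taken in $[0,\pi]$. Moreover, (A) implies (B) whenever $(K-1)\log R\le\sqrt\delta/(2C)$.*

Linear maps and the radial stretch, with $n=2$, show that these dimension-free statements are optimal up to the value of $C$, which we do not compute. To my knowledge the independence of $n$ is new. Section 6 derives the other two theorems of [KTV].

## 2. A crude Schwarz lemma

Write $B_r=\{|x|\le r\}$ and $S_r=\partial B_r$, and let $\Omega$ be the volume of $B_1$. We extend maps of $\mathbb R^n$ to $\overline{\mathbb R}{}^n$ by fixing $\infty$. Taking inverses and composing with Möbius maps preserve $K$-quasiconformality.

For disjoint compact sets $E,F$, let $\mathsf M(E,F)=\inf\int\rho^n$. The infimum is over Borel functions $\rho\ge0$ whose integral is at least $1$ along every rectifiable curve joining $E$ to $F$. Put
$$\operatorname{mod}(E,F)=\bigl(n\Omega/\mathsf M(E,F)\bigr)^{1/(n-1)}.$$
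By definition, a $K$-quasiconformal map changes $\operatorname{mod}$ by a factor between $\alpha$ and $\beta$. We use its Möbius invariance and three elementary rules [Vu1, §5].

- **Annulus.** $\operatorname{mod}(S_s,S_t)=\log(t/s)$ for $s<t$.
- **Monotonicity.** If every curve joining $E$ to $F$ has a subcurve joining $E'$ to $F'$, then $\operatorname{mod}(E',F')\le\operatorname{mod}(E,F)$.
- **Series rule.** If $E$ lies inside $S_s$ and $s<t$, then $\operatorname{mod}(E,S_t)\ge\operatorname{mod}(E,S_s)+\log(t/s)$.

For $t>1$, let $\Phi(t)$ be the supremum of $\operatorname{mod}(E,S_t)$ over arcs $E\subset\{|x|<t\}$ running from $0$ to a point of $S_1$.

**Lemma 3.** $\Phi(t)\le n\log^2(30t)$.

*Proof.* We use the standard device of averaging over rays from a measure on $E$. Let $\mu$ be the distribution of the first point of $E$ on $S_s$, where $s$ is uniform in $[0,1]$. A ball of radius $r$ has $\mu$-measure at most $\min(2r,1)$. For $\rho$ admissible for $(E,S_t)$, Hölder's inequality and Fubini's theorem give
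$$V(r):=\iint_{|x-y|<r}\rho(x)\,dx\,d\mu(y)\le(\Omega r^n)^{1-1/n}\min(2r,1)^{1/n}\|\rho\|_n.$$
Every segment of length $2t$ starting on $E$ meets $S_t$. Integrating over its direction and its starting point, we get
$$n\Omega\le\iint_{|x-y|<2t}\frac{\rho(x)\,dx\,d\mu(y)}{|x-y|^{n-1}}=\frac{V(2t)}{(2t)^{n-1}}+(n-1)\int_0^{2t}\frac{V(r)}{r^n}\,dr.$$
Since $\int_0^{2t}\min(2r,1)^{1/n}\,dr/r=n+\log4t$, the right side is at most $n\Omega^{1-1/n}(n+\log4t)\|\rho\|_n$. Thus $\mathsf M(E,S_t)\ge\Omega(n+\log4t)^{-n}$. Using $n^{1/(n-1)}\le2$ and $4e^2<30$, we conclude that
$$\operatorname{mod}(E,S_t)\le n^{1+\frac2{n-1}}\Bigl(1+\frac{\log4t}{n}\Bigr)^{\frac n{n-1}}\le4n\Bigl(1+\frac{\log 4t}2\Bigr)^2\le n\log^2(30t).\qquad\square$$

For $t\ge1$ define the increasing function
$$\lambda(t)=\exp\bigl(2(K-1)\log^2(30t)\bigr).$$
Let $\iota(x)=x/|x|^2$. For $f$ fixing $0$ and $\infty$, put $L_f(r)=\max_{B_r}|f|=\max_{S_r}|f|$ and $f^*=\iota f^{-1}\iota$. Taking complements shows that
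$$f(B_r)\subset B_s\quad\Longrightarrow\quad f^*(B_{1/s})\subset B_{1/r}. \tag{1}$$

**Lemma 4.** *Let $f$ be a $K$-quasiconformal map of $\overline{\mathbb R}{}^n$ with $f(0)=0$, and let $t\ge1$.*

(a) *If $f(B_1)\subset B_1$, then $f(B_{1/t})\subset B_{\lambda(t)/t}$.*

(b) *If $f(\infty)=\infty$, then $\lambda(t)^{-1}\le\dfrac{L_f(tr)}{t\,L_f(r)}\le\lambda(t)$ for all $r>0$.*

*Proof.* This is the classical argument (compare [AVV1] and [Vu1, §11]), with $\Phi$ in place of the modulus of the Grötzsch ring. Suppose that $f(B_1)\subset B_1$, $|x|=1/u$ and $|f(x)|=1/s$, where $1<s<u$. For every arc $E$ from $0$ to $x$ in the open unit ball,
$$\operatorname{mod}(E,S_1)\le\beta\operatorname{mod}(fE,fS_1)\le\beta\operatorname{mod}(fE,S_1)\le\beta\Phi(s).$$
By invariance under rotations and dilations, the supremum of the left side is $\Phi(u)$. The series rule, Lemma 3 and the inequality $n(\beta-1)\le2(K-1)$ now give
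$$\log(u/s)\le\Phi(u)-\Phi(s)\le(\beta-1)\Phi(s)\le\log\lambda(s). \tag{2}$$
Taking $u=t$ proves (a). Rescaling (a) gives the lower bound in (b).

For the upper bound, rescale so that $r=L_f(r)=1$, and suppose $u:=L_f(t)>t$. By (1), $f^*(B_1)\subset B_1$. Also, $f^*$ sends a point of norm $1/u$ to a point of norm $1/t$. So (2), applied to $f^*$, gives $u/t\le\lambda(t)$. $\square$

## 3. Spheres stay almost round

Write $\kappa=\sqrt{K-1}$.

**Proposition 5.** *$H(K)$ is finite for every $K$, and $H\le e^{8\kappa}$ for $K\le1+10^{-5}$.*

*Proof.* For $f\in\mathcal F$ put $N(f)=L_f(1)\ge1$. Let $\sigma$ be the reflection exchanging $0$ and $e_1$. Both operations $f\mapsto\sigma f\sigma$ and $f\mapsto f^*$ preserve $\mathcal F$. We first show that neither increases $N$ by much.

Let $T\ge2$. Since $|\sigma x|\le|x|+1$, we have $L_{\sigma f\sigma}(T-1)\le L_f(T)+1$. Applying Lemma 4(b) to both sides gives
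$$N(\sigma f\sigma)\le\frac{T+1}{T-1}\,\lambda(T)^2\,N(f). \tag{3}$$
By (1), $L_{f^*}(1/N(f))\le1$. So Lemma 4(b) also gives
$$N(f^*)\le\lambda(N(f))\,N(f). \tag{4}$$

Now take any $K$-quasiconformal map $f$ of $\mathbb R^n$ and any sphere. After composing with similarities, the sphere is $S_1$, $f\in\mathcal F$, and $|f|$ attains its maximum on $S_1$ at $e_1$. Thus $N(f)=1$, and the ratio we must bound is
$$\frac{\max_{S_1}|f|}{\min_{S_1}|f|}=N(\iota f\iota).$$

On each plane containing the $e_1$-axis, $\sigma\iota$ acts as $\zeta\mapsto1-1/\zeta$, which has order three. Hence
$$\sigma\iota\sigma\iota\sigma=\iota.$$
It follows that the operations in (3), (4), (3), (4), (3), applied in this order, turn $f$ into $\iota f\iota$. Taking $T=2$ bounds $N(\iota f\iota)$ in terms of $K$ alone.

If $\kappa^2\le10^{-5}$, take $T=2/\kappa$ instead. Then
$$\log\lambda(T)=2\kappa^2\log^2(60/\kappa)\le0.62\,\kappa,\qquad\log\frac{T+1}{T-1}\le1.01\,\kappa. \tag{5}$$
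For the first bound, note that $2\kappa\log^2(60/\kappa)$ increases on this range and is less than $0.614$ at its endpoint. At each of the five steps $N$ stays below $T$, so (4) costs at most a factor $\lambda(T)$. Therefore
$$\log N(\iota f\iota)\le(3\cdot1.01+8\cdot0.62)\,\kappa<8\kappa.\qquad\square$$

## 4. Proof of Theorem 1

Keep $T=2/\kappa$, so that $\frac12\le R\le T$. We have $1\le L_f(1)\le H$ and $L_f(|x|)/H\le|f(x)|\le L_f(|x|)$. If $|x|\ge1/T$, then Lemma 4(b), Proposition 5 and (5) give
$$e^{-9\kappa}\le|f(x)|/|x|\le e^{9\kappa}.$$
If $|x|<1/T$, they give $|f(x)|\le L_f(1/T)\le\kappa$, and also $|x|\le\kappa$. Since $e^{18\kappa}-1\le19\kappa$, in both cases we obtain the first of the inequalities
$$\bigl||w|^2-|z|^2\bigr|\le19\kappa R^2,\qquad\bigl||w-1|^2-|z-1|^2\bigr|\le19\kappa R^2.$$
The second is the first, applied to $\sigma f\sigma$ at $\sigma x$.

The polynomial $(\zeta-w)(\zeta-\bar w)-(\zeta-z)(\zeta-\bar z)$ has degree at most one. Expressing its value at $z$ through its values at $0$ and $1$ gives
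$$(z-w)(z-\bar w)=(1-z)\bigl(|w|^2-|z|^2\bigr)+z\bigl(|w-1|^2-|z-1|^2\bigr).$$
Both $z$ and $w$ lie in the closed upper half-plane, so $|z-w|\le|z-\bar w|$. Hence
$$|z-w|^2\le38\kappa R^3\le4\pi^2\kappa R^3.\qquad\square$$

## 5. The sharp order: proof of Theorem 2

We first record a standard consequence of the definition of $H$. If $f$ is $K$-quasiconformal on $\mathbb R^n$, $b\ne c$ and $t=|a-c|/|b-c|$, then
$$H^{-2}\min(t^\alpha,t^\beta)\le\frac{|f(a)-f(c)|}{|f(b)-f(c)|}\le H^2\max(t^\alpha,t^\beta). \tag{6}$$
To see this, normalize so that $c=0$, $b=e_1$ and $f\in\mathcal F$. The cases $t=0,1$ are clear, and conjugating by $\iota$ reduces the rest to $t>1$. Up to a factor $H$, the function $|f|$ equals $1$ on $S_1$ and $|f(a)|$ on $S_t$. By the annulus and monotonicity rules, $\log|f(a)|$ is within $2\log H$ of $\operatorname{mod}(fS_1,fS_t)$. This modulus lies in $[\alpha\log t,\beta\log t]$, which proves (6).

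Put $\varepsilon=K-1$. All implied constants below are absolute. By (6) and $H(2)<\infty$, it suffices to prove the two estimates of Theorem 2 for $\varepsilon$ below an absolute constant.

**Step 1: $H=1+O(\varepsilon)$.** As in Section 3, let $f\in\mathcal F$ with $N(f)=1$. We must bound $N(\iota f\iota)$. We do so by moving the unit ball to its complement with six applications of the Schwarz lemma.

For distinct reals $u,v$, the sphere with diameter $[ue_1,ve_1]$ bounds two closed balls in $\overline{\mathbb R}{}^n$. Let $D(u,v)$ be the bounded one if $u<v$, and the unbounded one if $u>v$. Call $(u,v)$ *good* if $f(D')\subset D''$ for two such balls whose parameters are within $O(\varepsilon)$ of $(u,v)$. Only seven fixed pairs will occur, so the constants remain absolute.

Let $p\in\{0,1,\infty\}\setminus\{u,v\}$, viewed as a point of the axis. Use the coordinate $1/(\xi-p)$ on the axis, or $\xi$ itself if $p=\infty$. To *slide $(u,v)$ towards $p$* is to dilate this pair about its midpoint, in that coordinate, by a fixed factor $t>1$.

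*Sliding preserves goodness.* Suppose first that $p\in D(u,v)$. The real Möbius map sending $(u,p,v)$ to $(-1,0,1)$ extends to a Möbius map $\phi$ of $\overline{\mathbb R}{}^n$ taking $D(u,v)$ to $B_1$. The slid ball is $\phi^{-1}(B_{1/t})$. Define $\phi'$ and $\phi''$ in the same way from $D'$ and $D''$. Since $f$ fixes $p$, Lemma 4(a) applies to $\phi''f\phi'^{-1}$ and gives
$$f\bigl(\phi'^{-1}B_{1/t}\bigr)\subset\phi''^{-1}B_{\lambda(t)/t}.$$
As $\lambda(t)=1+O(\varepsilon)$, both balls have parameters within $O(\varepsilon)$ of the slid pair. If $p\notin D(u,v)$, apply the same argument to $f^{-1}$ and the complementary balls.

The pair $(-1,1)$ is good, because $N(f)=1$. Slide it as follows:
$$(-1,1)\xrightarrow{\infty}(-3,3)\xrightarrow{1}\bigl(\tfrac37,\tfrac32\bigr)\xrightarrow{0}\bigl(\tfrac14,-1\bigr)\xrightarrow{\infty}\bigl(\tfrac{15}4,-\tfrac92\bigr)\xrightarrow{1}\bigl(\sqrt{12},-\sqrt{12}\bigr)\xrightarrow{0}(1,-1).$$
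In the respective coordinates, the midpoints are $0,\frac18,\frac32,-\frac38,\frac1{11},0$. The factors are $3,5,3,\frac{33}5,\frac{\sqrt{12}}3,\sqrt{12}$.

So $(1,-1)$ is good. Thus $|f(x)|\ge1-O(\varepsilon)$ for $|x|\ge1+O(\varepsilon)$, that is, $L_{\iota f\iota}(1-O(\varepsilon))\le1+O(\varepsilon)$. Lemma 4(b) now gives $N(\iota f\iota)\le1+O(\varepsilon)$.

**Step 2: $w=z+O(\varepsilon)$ for all $f\in\mathcal F$ and $|x|\le1$.** We use the usual polarization argument for near-isometries. For $|x|\le2$ and $|y|=1$, Step 1 and (6) show that $f$ changes $|x|$, $|y|$ and $|x-y|$ by $O(\varepsilon)$. Hence
$$\langle f(x),f(y)\rangle=\langle x,y\rangle+O(\varepsilon).$$
Taking $y=e_1$ gives $\operatorname{Re}w=\operatorname{Re}z+O(\varepsilon)$.

Next take a unit vector $y\perp e_1$ with $\langle x,y\rangle=\operatorname{Im}z$. By what was just proved, $f(y)$ is within $O(\varepsilon)$ of a unit vector perpendicular to $e_1$. So $\operatorname{Im}z\le\operatorname{Im}w+O(\varepsilon)$. For $|x|\le1$, applying this to $f^{-1}$ at $f(x)$ gives the reverse inequality.

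**Step 3: all $x\ne0$.** Let $y\ne0$ and $\frac12\le s\le1$. Normalizing $y$ and $f(y)$ to $e_1$, we see from Step 2 that the angle between $f(sy)$ and $f(y)$ is $O(\varepsilon)$. Step 2 also shows that the angle between $f(x/|x|)$ and $e_1$ is $\arg z+O(\varepsilon)$. Passing from $x/|x|$ to $x$ in at most $1+|\log_2|x||$ steps gives
$$\arg w-\arg z=O\bigl(\varepsilon(1+|\log|x||)\bigr).$$
By (6) and Step 1, the same bound holds for $\log|w|-\log|z|$. This proves the second estimate.

Finally, assume (A) and $(K-1)\log R\le\sqrt\delta/(2C)$. If $R\le124$, Theorem 1 gives (B). Otherwise $1+|\log|x||\le2\log R$, so $|\log w-\log z|\le\sqrt\delta<1$. Hence
$$|w-z|\le R\bigl(e^{\sqrt\delta}-1\bigr)\le2R\sqrt\delta.\qquad\square$$

## 6. The two metric theorems

On $\mathbb R^n\setminus\{0\}$ let
$$j(x,y)=\log\Bigl(1+\frac{|x-y|}{\min(|x|,|y|)}\Bigr),$$
and let $k$ be the quasihyperbolic metric, with length element $|dx|/|x|$. The following statements are Theorems 1.3 and 1.6 of [KTV]. They need only Proposition 5 and (6).

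**Corollary 6.** *There are constants $c(K)$ and $\omega(K,n)$, tending to $1$ as $K\to1$, such that every $K$-quasiconformal map $f$ of $\mathbb R^n$ fixing $0$ satisfies*
$$j(fx,fy)\le c(K)\max\{j(x,y)^\alpha,j(x,y)\},\qquad k(fx,fy)\le\omega(K,n)\max\{k(x,y)^\alpha,k(x,y)\}.$$

*Proof.* Assume $x\ne y$ and $|f(x)|\le|f(y)|$. Put $t=|x-y|/|x|$, so that $\log(1+t)\le j(x,y)$. By (6),
$$j(fx,fy)\le\log\bigl(1+H^2\max(t^\alpha,t^\beta)\bigr).$$
Recall that $\log(1+As)\le A\log(1+s)$ for $A\ge1$. If $t\ge1$, the right side is at most $\beta H^2\log(1+t)$. If $t<1$, it is at most $H^2t^{\alpha-1}\log(1+t)\le H^2\log^\alpha(1+t)$. So $c=KH^2$ works.

For $k$ we use the subdivision argument of [KTV]. We have $j\le k$ [GP, Lemma 2.1], and integration along a segment shows that $k/j\to1$ uniformly as $j\to0$. Given $\eta>1$, choose $a\in(0,1)$ such that $k\le\eta j$ whenever $j\le a$. Put $b=(a/c)^\beta$.

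If $k(x,y)\le b$, then $j(fx,fy)\le a$, so $k(fx,fy)\le\eta c\,k(x,y)^\alpha$. Otherwise, cut a geodesic from $x$ to $y$ into pieces with lengths in $[b/2,b]$ and sum, obtaining
$$k(fx,fy)\le\eta c\,(b/2)^{\alpha-1}k(x,y).$$
Thus the best constant $\omega$ is at most $\eta c(b/2)^{\alpha-1}$, which tends to $\eta$ as $K\to1$. Since $\eta>1$ was arbitrary, the claim follows. $\square$
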